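\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\title{A short hardness proof for list covering\\ of regular multigraphs with semi-edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A graph covering projection is a homomorphism that acts bijectively on the
edge ends around each vertex. The \textsc{List-$H$-Cover} problem asks for
such a projection onto a fixed graph $H$, subject to lists of allowed images.
The target may have {\em multiple edges}, {\em loops}, and {\em semi-edges}.
Bok, Fiala, Jedličková, Kratochvíl, and Rzążewski showed that the problem is
NP-complete for simple inputs whenever $H$ is connected, regular of valency at
least 3, and has a semi-simple vertex.

We give a short self-contained proof of their theorem. It reduces from list
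edge coloring of bipartite graphs by a single vertex substitution, whose
analysis rests on the fact that a graph of odd order has no perfect matching.
The proof treats bipartite and non-bipartite targets together, and it needs
only that some vertex of $H$ carries no loop.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent\emph{Graphs and covering projections.}
Our graphs are finite and undirected. Besides ordinary edges, they may have
{\em loops}, whose two ends lie at one vertex, and {\em semi-edges}, which have
a single end. Edges of each kind may be multiple. A covering projection from
$G$ to $H$ is an incidence preserving mapping under which the edge ends at each
vertex correspond bijectively to those at its image. For a fixed $H$, the
\textsc{$H$-Cover} problem asks whether an input graph has such a projection.
In \textsc{List-$H$-Cover}, the image of each vertex and each edge must in
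addition be chosen from a given list.

\smallskip
\noindent\emph{Computational complexity.}
The study of \textsc{$H$-Cover} goes back to Abello, Fellows, and
Stillwell~\cite{AFS}. Work of Kratochvíl, Proskurowski, and Telle~\cite{KPT},
completed by Fiala (see~\cite{FK}), shows that it is NP-complete for all
connected simple regular targets of valency at least~3. Semi-edges entered the
picture in~\cite{small}. Call a vertex {\em semi-simple} if it meets no loop,
no multiple edge, and at most one semi-edge. The following is the main result
of Bok, Fiala, Jedličková, Kratochvíl, and Rzążewski~\cite{BFJKR}.

\begin{theorem}[\cite{BFJKR}]\label{thm:main}
If a connected $k$-regular graph $H$ with $k\ge 3$ has a semi-simple vertex,
then {\sc List-$H$-Cover} is NP-complete, even on simple input graphs.
\end{theorem}

\noindent\emph{The role of split gadgets.}
The proof in~\cite{BFJKR} follows the plan of~\cite{KPT}. It takes a
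{\em multicover}, which is a graph that covers $H$ in many ways, and splits one
of its vertices into $k$ pendant vertices. The hardest step shows that every
partial covering projection gives these $k$ vertices a common image. Split
multicovers are then assembled, $2(k-1)$ at a time, into gadgets that copy a
color to several places. A last step transfers the result from bipartite
targets to all others. The same ingredients are used for regular trees
in~\cite{trees}.

Recently, Klavík, Klavíková, and Kratochvíl~\cite{KKK} proved a dichotomy for
\textsc{$H$-Cover} over all connected targets without semi-edges. Their
Theorems~1.3 and~7.8, applied to $H$ or to its bipartite double cover, yield
Theorem~\ref{thm:main} even without lists. Their hardness proof also builds
split gadgets from multicovers, and then combines them into equality wires.

\smallskip
\noindent\emph{Our results.}
We prove Theorem~\ref{thm:main} without the common image property and without
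any gadget assembled from several multicovers. We start from an instance of
list edge coloring on a regular bipartite graph. Every vertex on one side is
prescribed to go to the same vertex of $H$, and every vertex on the other side
is replaced by a multicover with one vertex deleted. Nothing else is added, and
all that we need to know about an arbitrary projection of the resulting graph
follows from parity. The argument gives the following statement, which contains
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:loopless}
If a connected $k$-regular graph $H$ with $k\ge 3$ has a vertex incident with
no loop, then {\sc List-$H$-Cover} is NP-complete, even on simple bipartite
input graphs.
\end{theorem}

The individual tools are known. The multicover is the product construction
of~\cite{KPT}, in the form given to it in~\cite{BFJKR}. Passing to the double
cover is standard~\cite{FK}, as is describing covers by permutations~\cite{GT}.
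The parity argument is the classical parity lemma for edge colorings, and it is
also the opening step in the analysis of split multicovers in~\cite{BFJKR}. The
hardness of our source problem follows from a theorem of Fiala~\cite{Fiala},
which~\cite{BFJKR} applies to one target, the triple edge. Our contribution is
the reduction that makes these tools suffice. We prove everything we use except
K\"onig's edge coloring theorem and the NP-completeness of
\textsc{Not-All-Equal 3-SAT}.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:proof}
contains the proof. In Section~\ref{sec:concl} we comment on the lists that are
needed and on cubic targets.

\section{Preliminaries}\label{sec:prelim}

We write $V(G)$ and $\Lambda(G)$ for the sets of vertices and edges of a graph
$G$, and $[k]$ for $\{1,\ldots,k\}$. The {\em degree} of a vertex is the number
of edge ends at it, so a loop counts twice and a semi-edge once. A graph is
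{\em simple} if all its edges are ordinary and no two of them are parallel.

A {\em bipartite} graph comes with a partition of its vertices into {\em black}
and {\em white} ones such that each edge joins a black vertex to a white one.
Parallel edges are allowed. When we write an edge as $bw$, the end $b$ is black
and the end $w$ is white. An edge coloring is {\em proper} if the edges at each
vertex have distinct colors. In a proper edge coloring of a $k$-regular
bipartite graph with colors from $[k]$, every color class is a perfect
matching. By K\"onig's theorem~\cite{Konig}, every $k$-regular bipartite graph
has such a coloring.

As all our inputs are simple, we state the definition of a cover in that case.

\begin{definition}\label{def:cover}
Let $G$ be a nonempty simple graph and $H$ a connected graph. A mapping $f$
that sends $V(G)$ to $V(H)$ and $\Lambda(G)$ to $\Lambda(H)$ is a
{\em covering projection} if
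\begin{enumerate}
\item[(i)] for each edge $vv'$ of $G$, the set of vertices incident with
$f(vv')$ is $\{f(v),f(v')\}$, and
\item[(ii)] for each vertex $v$ of $G$, every loop at $f(v)$ is the image of
exactly two edges at $v$, and every other edge at $f(v)$ is the image of
exactly one.
\end{enumerate}
\end{definition}

This agrees with the definition in~\cite{BFJKR}. It says that ordinary edges
and semi-edges lift to matchings, and loops to unions of disjoint cycles, which
span the preimages of their ends. Surjectivity follows from the connectivity
of~$H$.

An instance of \textsc{List-$H$-Cover} is a graph $G$ with a list of vertices
of $H$ for each vertex and a list of edges of $H$ for each edge. The question
is whether some covering projection takes all its values from the lists. A list
that excludes nothing is {\em full}.

\section{Complexity of {\sc List-$H$-Cover} for graphs with a loopless vertex}
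\label{sec:proof}

Throughout this section, $H$ is a fixed connected $k$-regular graph with
$k\ge 3$, and $x$ is a vertex of $H$ incident with no loop. A proposed covering
projection can be verified in polynomial time, so only NP-hardness has to be
proved.

\subsection{Covers as edge colorings}\label{subsec:labelings}

Give each ordinary edge of $H$ two opposite {\em arcs}. Give each loop two arcs
and each semi-edge one arc, leading from its vertex to itself. Then $k$ arcs
leave and $k$ arcs enter each vertex. The arcs, read as edges from a black copy
of $V(H)$ to a white copy, form a $k$-regular bipartite graph. By K\"onig's
theorem we can therefore color them with $[k]$ so that each color leaves and
enters each vertex exactly once. Fix such a coloring.

For $a\in V(H)$ and $i\in[k]$, consider the arc of color $i$ leaving $a$. Let
$p_i(a)$ be its head and $\lambda_i(a)$ the edge of $H$ it belongs to. Each
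$p_i$ is a permutation of $V(H)$. Since there is no loop at $x$, the edges
$\lambda_1(x),\ldots,\lambda_k(x)$ are distinct.

\begin{definition}\label{def:labeling}
A {\em labeling} of a simple $k$-regular bipartite graph $G$ is a pair $(g,c)$,
where $g\colon V(G)\to V(H)$ and $c\colon\Lambda(G)\to[k]$ is a proper edge
coloring, such that
\begin{equation}\label{eq:labeling}
g(w)=p_{c(bw)}(g(b))\qquad\text{for every edge $bw$ of $G$.}
\end{equation}
It {\em induces} the mapping $f$ with $f(v)=g(v)$ on vertices and
$f(bw)=\lambda_{c(bw)}(g(b))$ on edges.
\end{definition}

\begin{lemma}\label{lem:labeling}
The covering projections from a simple $k$-regular bipartite graph $G$ to $H$
are exactly the mappings induced by labelings of $G$.
\end{lemma}

\begin{proof}
Let $f$ be a covering projection. Assign to each edge $bw$ an arc of $f(bw)$
leading from $f(b)$ to $f(w)$. There is a choice only when $f(bw)$ is a loop.
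The preimage of a loop consists of disjoint even cycles, and we use its two
arcs alternately along each of them. By (ii) we obtain:
\begin{quote}
$(*)$ The edges at a black vertex $b$ receive each arc leaving $f(b)$ once, and
the edges at a white vertex $w$ receive each arc entering $f(w)$ once.
\end{quote}
Hence the colors of the assigned arcs form a proper coloring. Together with the
vertex part of $f$, it is a labeling that induces $f$.

Conversely, let $f$ be induced by $(g,c)$. Assign to $bw$ the arc of color
$c(bw)$ leaving $g(b)$. By~\eqref{eq:labeling} this arc enters $g(w)$, which
gives (i). Since $c$ is proper, $(*)$ holds, and this gives (ii).
\qed
\end{proof}

\subsection{Multicovers}\label{subsec:multicover}

\begin{lemma}\label{lem:multicover}
There is a simple $k$-regular bipartite graph $M$ with a black vertex $u$ such
that every bijection from the edges at $u$ to $[k]$ is the restriction of $c$
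for some labeling $(g,c)$ of $M$ with $g(u)=x$.
\end{lemma}

\begin{proof}
Let $S_k$ be the set of permutations of $[k]$. Take a black and a white copy of
the set of pairs $(z,t)$, where $z=(z_\sigma)_{\sigma\in S_k}$ is a tuple of
vertices of $H$ and $t\in\mathbb{Z}_k$. For each $j\in[k]$, join the black
vertex $(z,t)$ by an edge of {\em type} $j$ to the white vertex
\[
\bigl((p_{\sigma(j)}(z_\sigma))_{\sigma\in S_k},\ t+j\bigr).
\]
The edges of each type form a perfect matching, because the $p_i$ are
permutations. The coordinate $t$ rules out parallel edges. Let $u$ be the black
vertex $((x,\ldots,x),0)$.

A bijection from the edges at $u$ to $[k]$ gives the edge of type $j$ the color
$\sigma(j)$, for some $\sigma\in S_k$. Give all edges of type $j$ the color
$\sigma(j)$, and put $g(z,t)=z_\sigma$ on both sides. This is the required
labeling.
\qed
\end{proof}

\subsection{Reduction from list edge coloring}\label{subsec:reduction}

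Let $F$ be a bipartite graph with a list $L(e)\subseteq[k]$ for each edge $e$.
An {\em $L$-coloring} of $F$ is a proper edge coloring in which every edge gets
a color from its list. The next lemma is known, since it follows
from~\cite{Fiala}. We include a direct proof for completeness.

\begin{lemma}\label{lem:source}
For every fixed $k\ge3$, it is NP-hard to decide whether a $k$-regular
bipartite graph $F$, possibly with parallel edges, with nonempty lists
$L(e)\subseteq[k]$ has an $L$-coloring.
\end{lemma}

\begin{proof}
In \textsc{Not-All-Equal 3-SAT} without negations, we are given triples of not
necessarily distinct variables, called clauses. We ask whether each variable
can be given one of two values so that no clause is constant. This problem is
NP-complete~\cite{Schaefer}. We call the two values $2$ and $3$.

For a variable with $m\ge1$ occurrences, take a cycle of length $2m$ whose
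edges have the lists $\{1,2\}$ and $\{1,3\}$ alternately. Its $m$ black
vertices represent the occurrences. For each clause take a black vertex $q$.
Join $q$ to the vertex $s$ of each of its three occurrences by a path $srq$,
where $r$ is a new white vertex, $L(sr)=\{2,3\}$, and $L(qr)=\{1,2,3\}$. Call
this graph $F_0$.

In an $L$-coloring of $F_0$, each vertex $s$ sees all of the colors $1,2,3$,
and it sees color $1$ on its cycle. So color $1$ forms one of the two perfect
matchings of each cycle. One of them forces all edges $sr$ of the variable to
have color $2$, and the other forces them all to have color $3$. Both choices
properly color the cycle and these edges, and we read the common color as the
value of the variable. It remains to give the three edges at each $q$ the
colors $1,2,3$, each edge avoiding the value of its variable. This is possible
exactly when the three values are not all equal. Thus $F_0$ has an $L$-coloring
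if and only if the formula is a yes-instance.

To obtain $F$, take two copies of $F_0$, with black and white exchanged in the
second. Join the two copies of each vertex $v$ by $k-\deg_{F_0}v$ parallel
edges with list $[k]$. An $L$-coloring of $F$ restricts to one of $F_0$. An
$L$-coloring of $F_0$, used on both copies, extends to $F$, because the two
copies of $v$ miss the same colors.
\qed
\end{proof}

\begin{proof}[of Theorems~\ref{thm:main} and~\ref{thm:loopless}]
Let $(F,L)$ be as in Lemma~\ref{lem:source}. For each white vertex $w$ of $F$,
take a copy $(M_w,u_w)$ of the pair $(M,u)$ from Lemma~\ref{lem:multicover},
and match the $k$ edges at $w$ with the $k$ edges at $u_w$ arbitrarily. Delete
$w$ and $u_w$, and merge each matched pair $bw$, $u_ww'$ into one edge $bw'$.
We identify this edge with the edge $bw$ of $F$.

The resulting graph $G$ is $k$-regular and bipartite. It is simple, because $M$
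is simple and each white vertex of $G$ meets at most one edge of $F$. Give each
black vertex of $F$ the list $\{x\}$, give each edge $e$ of $F$ the list
$\{\lambda_i(x): i\in L(e)\}$, and let all other lists be full. As $M$ depends
only on $H$, the construction takes polynomial time.

Suppose that $F$ has an $L$-coloring $\phi$. For each white vertex $w$ of $F$,
transfer the $k$ distinct colors at $w$ to the matched edges at $u_w$. By
Lemma~\ref{lem:multicover}, they extend to a labeling of $M_w$ that sends $u_w$
to $x$. Use these labelings on $G$, and send all black vertices of $F$ to $x$.
An edge $bw'$ then has the same color and the same images of its ends as the
edge $u_ww'$ had, so~\eqref{eq:labeling} holds everywhere. The coloring is
proper at the vertices of each $M_w-u_w$, and at the black vertices of $F$ it
agrees with $\phi$. So we have a labeling of $G$. By Lemma~\ref{lem:labeling}
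it induces a covering projection. This projection sends each edge $e$ of $F$ to
$\lambda_{\phi(e)}(x)$, and therefore respects the lists.

Conversely, suppose that a covering projection from $G$ to $H$ respects the
lists. By Lemma~\ref{lem:labeling} it is induced by a labeling $(g,c)$. We show
that $c$ restricts to an $L$-coloring of $F$. An edge $e$ of $F$ is sent to
$\lambda_{c(e)}(x)$, and the edges $\lambda_i(x)$ are distinct, so
$c(e)\in L(e)$. The black vertices of $F$ have the same edges in $F$ as in $G$,
so $c$ is proper at them. Now let $w$ be a white vertex of $F$. Each of the $k$
color classes of $c$ is a perfect matching of $G$, and $M_w-u_w$ has an odd
number of vertices. Hence every color appears on an edge leaving $M_w-u_w$.
These edges are precisely the $k$ edges of $F$ at $w$, so their colors are
distinct.
\qed
\end{proof}

\section{Concluding remarks}\label{sec:concl}

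It is observed in~\cite{BFJKR} that Theorem~\ref{thm:main} remains true when
all edge lists are full and every vertex list is full or a singleton. Our proof
gives this as well. First replace each edge $e=bw$ of $F$ by a path from $b$ to
$w$ of length three whose middle edge has multiplicity $k-1$. Give $k-|L(e)|$
of these parallel edges singleton lists, one for each color outside $L(e)$, and
give the other new edges the list $[k]$. The two outer edges must then share a
color, and the possible colors are exactly those of $L(e)$. So we may assume
that every list in $F$ is $[k]$ or a singleton. If $x$ is semi-simple, the
vertices $p_1(x),\ldots,p_k(x)$ are distinct. By~\eqref{eq:labeling}, the list
$\{\lambda_i(x)\}$ on an edge of $F$ can then be replaced by the list
$\{p_i(x)\}$ on its white end in $G$.

Theorem~\ref{thm:loopless} also shortens the classification of cubic targets
in~\cite{BFJKR}. Only two connected cubic graphs have a loop at every vertex.
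The one-vertex graph gives a polynomial-time solvable problem~\cite{BFJKR}, and
the two-vertex graph gives an NP-complete one~\cite{small}. All other cubic
targets fall under Theorem~\ref{thm:loopless}. Thus the list classification
needs neither the special constructions for rings and sausages nor Turing
reductions.

The lists are essential to our argument, which does not recover the list-free
hardness results of~\cite{KPT,BFJKR,KKK}. Indeed, it applies to the triple
edge, for which \textsc{$H$-Cover} is solvable in polynomial time.

\end{document}
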